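# The entrance law of reflected excursions for arbitrary symmetric Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaumont and Małecki found the Laplace transform of the entrance law of reflected excursions for symmetric Lévy processes with increasing characteristic exponent. For processes with completely monotone jumps they expanded its density in eigenfunctions. Under regular variation they also found the asymptotics of its time derivatives. We remove monotonicity, complete monotonicity and regular variation. Our expansion holds whenever the transition density is bounded, and this condition gives the exact time threshold for boundedness of the entrance law. We prove corresponding results for the supremum and for the heat kernel of the half-line.

## 1. Introduction and results

Throughout, $X$ is a symmetric real Lévy process that is not a compound Poisson process, and $\mathbb Ee^{iuX_t}=e^{-t\Psi(u)}$. Its running supremum and infimum are $\overline X$ and $\underline X$. Let $\mathbf n$ be the excursion measure of $X-\underline X$, with local time normalised by $\mathbb E\int_0^\infty e^{-t}dL_t=1$. Put
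$$q_t(dx)=\mathbf n(X_t\in dx,\ t<\zeta),\qquad U=\int_0^\infty q_t\,dt,\qquad h(x)=U([0,x]).$$
Thus $q_t$ is the entrance law, and $h$ is the renewal function of the ladder height process. The killed semigroup is
$$Q_tf(x)=\mathbb E[f(x+X_t);\ x+\underline X_t>0].$$
We write $\mathcal L$ for the Laplace transform.

For $E>0$ define
$$A_E=\{u>0:\Psi(u)<E\},\qquad N(E)=|A_E|/\pi .$$
Let $N(dy)$ denote the image under $\Psi$ of the measure $du/\pi$ on $(0,\infty)$. Set
$$p_t(0)=\frac1\pi\int_0^\infty e^{-t\Psi(u)}du=t\int_0^\infty e^{-tE}N(E)\,dE,\qquad t_*=\inf\{t>0:p_t(0)<\infty\}.\tag{1.1}$$
When $p_t(0)<\infty$, the variable $X_t$ has a continuous density $p_t$, with maximum $p_t(0)$.

### Previous results

Say that (CM) holds if $\Psi(u)=\psi(u^2)$ for a complete Bernstein function $\psi$. Equivalently, the Lévy measure has a completely monotone density on $(0,\infty)$.

* Chaumont and Małecki [1, Theorem 1] found $\mathcal Lq_t$ for increasing $\Psi$. Under (CM) and an integrability condition, they expanded the density of $q_t$ in Kwaśnicki's eigenfunctions [2]; see [1, Theorem 2]. Adding regular variation, they found the asymptotics of $\partial_t^nq_t(x)$ as $t\to\infty$ or $x\to0$ [1, Theorem 4].
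* Kwaśnicki, Małecki and Ryznar treated the Laplace transform of $\overline X_t$ for increasing $\Psi$ [3]. Under (CM) and further conditions, they treated its distribution function and time derivatives [4].
* Expansions of the killed heat kernel and the supremum are also known for classes of non-symmetric processes [5, 6]. All these processes have completely monotone jumps.
* Outside (CM), Doney and Rivero [7] obtained large-time local asymptotics of the entrance law and of passage times in the domain of attraction of a stable law. Cui, Wu and Xu [8] treat entrance laws under negative drift and locally regularly varying jumps. The limit $q_t(x)/h(x)\to p_t(0)/t$ as $x\to0$, for fixed $t$, is proved in [9] when all transition densities are bounded.

### New results

For $E,\xi,\eta>0$ define
$$R_E(\xi)=\exp\Big(-\frac1\pi\int_0^\infty\frac{\xi\log|\Psi(u)-E|}{\xi^2+u^2}\,du\Big),\qquad \theta_E(\xi)=\int_{A_E}\frac{\xi\,du}{\xi^2+u^2}\in(0,\tfrac\pi2],$$
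$$\sigma_E(\xi,\eta)=\frac{R_E(\xi)R_E(\eta)\sin(\theta_E(\xi)+\theta_E(\eta))}{\pi(\xi+\eta)},\qquad f_\xi(x)=e^{-\xi x}.$$

**Theorem 1.** With no further assumption on $X$, for all $t,\xi,\eta>0$,
$$\mathcal Lq_t(\xi)=\frac1\pi\int_0^\infty e^{-tE}R_E(\xi)\sin\theta_E(\xi)\,dE,\tag{1.2}$$
$$\mathbb Ee^{-\xi\overline X_t}=\frac1\pi\int_0^\infty e^{-tE}R_E(\xi)\cos\theta_E(\xi)\,\frac{dE}{\sqrt E},\tag{1.3}$$
$$\langle f_\xi,Q_tf_\eta\rangle=\int_0^\infty e^{-tE}\sigma_E(\xi,\eta)\,dE.\tag{1.4}$$

The main theorem inverts these transforms.

**Theorem 2.** Suppose $t_*<\infty$. For almost every $E>0$ there are continuous functions $\varphi_E,\chi_E$ on $[0,\infty)$ such that
$$\mathcal L\varphi_E(\xi)=\frac{R_E(\xi)\sin\theta_E(\xi)}{\pi N(E)},\qquad \mathcal L\chi_E(\xi)=\frac{R_E(\xi)\cos\theta_E(\xi)}{\xi},\qquad \xi>0.\tag{1.5}$$
They are given by the convolution series (3.2). Both vanish at $0$, and $\chi_E$ has locally bounded variation. Put $\varphi_E=0$ on $(-\infty,0)$ and
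$$K_E(x,y)=N(E)\Big(\int_0^y\varphi_E(x-y+v)\,d\chi_E(v)+\int_0^x\varphi_E(y-x+v)\,d\chi_E(v)\Big).$$
For every $t$ with $p_t(0)<\infty$ the following statements hold, and all the integrals converge absolutely.

**(a)** The entrance law has the continuous density
$$q_t(x)=\int_0^\infty e^{-tE}\varphi_E(x)N(E)\,dE,\qquad\text{and}\qquad \sup_{x\ge0}q_t(x)\le \frac{p_t(0)}{\sqrt t}.$$

**(b)** For all $x\ge0$,
$$\mathbb P(\overline X_t\le x)=\frac1\pi\int_0^\infty e^{-tE}\chi_E(x)\frac{dE}{\sqrt E}.$$

**(c)** On $L^2(0,\infty)$, the operator $Q_t$ has the kernel $q_t(x,y)=\int_0^\infty e^{-tE}K_E(x,y)\,dE$. This kernel is continuous if $t>t_*$.

**(d)** For each $s,x>0$, we have $Q_s\varphi_E(x)=e^{-sE}\varphi_E(x)$ for almost every $E$.

Conversely, without assuming $t_*<\infty$: if $q_t$ has a bounded density, then $t\ge t_*$.

**Theorem 3.** Suppose $t_*<\infty$. Fix an integer $n\ge0$, $x_0>0$ and $t_1>t_*$. Then
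$$\partial_t^nq_t(x)\sim h(x)\,\frac{d^n}{dt^n}\frac{p_t(0)}t,\tag{1.6}$$
$$\partial_t^nq_t(x,y)\sim h(x)h(y)\,\frac{d^n}{dt^n}\frac{p_t(0)}t,\tag{1.7}$$
$$\partial_t^n\mathbb P(\overline X_t\le x)\sim h(x)\,\frac{d^n}{dt^n}\frac1{\sqrt{\pi t}}.\tag{1.8}$$
The ratio of the two sides tends to $1$ in each of two regimes:

* as $t\to\infty$, uniformly in $x,y\in(0,x_0]$;
* as $x,y\to0+$, uniformly in $t\ge t_1$.

In particular, the density of the first passage time over $x$ is asymptotic to $h(x)t^{-3/2}/(2\sqrt\pi)$ for every symmetric Lévy process with $t_*<\infty$.

The theorems cover truncated stable processes and every symmetric process with a Gaussian part. They also cover the semistable exponent
$$\Psi(u)=\sum_{j\in\mathbb Z}2^{\alpha j}(1-\cos 2^{-j}u),\qquad 0<\alpha<1,$$
which is nowhere differentiable and is not regularly varying. Section 6 recovers Theorems 1, 2 and 4 of [1].

**Scope and credit.** The main new results are Theorems 2 and 3. Theorem 1 develops the Stieltjes-function argument of [1, 3]. Formula (1.4) is a half-line analogue of Rosenblum's spectral formula for Toeplitz operators [10, 11]. The case $n=0$ of (1.8) is known; see the discussion in [4, 9]. We do not treat non-symmetric processes. Also, the passage-time results of [4] include some (CM) exponents with $t_*=\infty$, which Theorems 2 and 3 do not cover.

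Under (CM), the proofs rest on a holomorphic extension of $\Psi$ and a uniform bound for the eigenfunctions. Neither is available here. We use instead a convolution series (Section 3), a Bessel-type inequality (Section 4), and a general estimate for $N$ (Section 5).

## 2. Proof of Theorem 1

Let $m_\xi$ be the image under $\Psi$ of the measure $\pi^{-1}\xi(\xi^2+u^2)^{-1}du$ on $(0,\infty)$. It has mass $1/2$, and
$$R_E(\xi)=\exp\Big(-\int\log|y-E|\,m_\xi(dy)\Big),\qquad\theta_E(\xi)=\pi m_\xi([0,E)).$$

We use the following standard facts; see [12, Chapters II, IV, VI] and [1, Sections 2–3].

**(F1)** For $z,\xi>0$,
$$\int_0^\infty e^{-zt}\mathcal Lq_t(\xi)\,dt=\frac1{\kappa(z,\xi)},\qquad \kappa(z,\xi)=\exp\int\log(z+y)\,m_\xi(dy).$$

**(F2)** Let $\mathbf e_z$ be an independent exponential time of rate $z$. Then $I=-\underline X_{\mathbf e_z}$ and $I'=X_{\mathbf e_z}-\underline X_{\mathbf e_z}$ are independent. Each has the law of $\overline X_{\mathbf e_z}$, whose Laplace transform is $\sqrt z/\kappa(z,\xi)$.

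**(F3)** The measures $q_t$ are finite, and $q_{t+s}=q_tQ_s$. The operators $Q_t$ form a strongly continuous semigroup of self-adjoint contractions on $L^2(0,\infty)$.

The next lemma is a form of the Markov–Krein (or Cifarelli–Regazzini) formula.

**Lemma 1.** Let $m$ be a measure on $[0,\infty)$ of mass $\gamma\le1$. Assume $\int\log(1+y)\,m(dy)<\infty$ and $m((0,a))>0$ for all $a>0$. Then, for $z>0$,
$$e^{-\int\log(z+y)m(dy)}=\frac1\pi\int_0^\infty e^{-\int\log|y-E|m(dy)}\,\sin\big(\pi m([0,E))\big)\,\frac{dE}{z+E}.$$

*Proof.* The left side, $G(z)$, is holomorphic off $(-\infty,0]$ and positive on $(0,\infty)$. It has negative imaginary part in the upper half-plane. Hence it is a Stieltjes function [13, Chapters 6–7]:
$$G(z)=b+\int_{[0,\infty)}\frac{\mu(dE)}{z+E}.$$
On $(0,\infty)$, the measure $\mu$ is the vague limit of $-\pi^{-1}\operatorname{Im}G(-E+i\varepsilon)\,dE$. We have $b=G(\infty)=0$ and
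$$\mu(\{0\})=\lim_{z\downarrow0}z^{1-\gamma}e^{-\int\log(1+y/z)m(dy)}=0.$$

As $\varepsilon\downarrow0$, the modulus of $G(-E+i\varepsilon)$ increases to $R(E)=\exp(-\int\log|y-E|\,m(dy))$. Its argument tends to $-\pi m([0,E))$ unless $E$ is an atom of $m$. By dominated convergence, it suffices to show that $R$ is locally integrable on $(0,\infty)$.

Let $E\ge2a>0$. The part of $m$ on $[0,a)$ contributes a factor at most $\max(1,1/a)$ to $R(E)$. The rest has mass $\gamma'<1$. If $\gamma'>0$, Jensen's inequality bounds its factor by
$$\frac1{\gamma'}\int_{[a,\infty)}|y-E|^{-\gamma'}m(dy),$$
which is locally integrable in $E$. ∎

*Proof of Theorem 1.* By (F2),
$$z\int_0^\infty e^{-zt}\langle f_\xi,Q_tf_\eta\rangle\,dt=\mathbb E\int_I^\infty e^{-\xi x-\eta(x-I+I')}dx=\frac{z}{(\xi+\eta)\kappa(z,\xi)\kappa(z,\eta)}.$$
Thus the left sides of (1.2)–(1.4) have the Laplace transforms in $t$
$$\frac1{\kappa(z,\xi)},\qquad\frac1{\sqrt z\,\kappa(z,\xi)},\qquad\frac1{(\xi+\eta)\kappa(z,\xi)\kappa(z,\eta)}.$$

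Apply Lemma 1 to $m_\xi$, to $m_\xi+\frac12\delta_0$, and to $m_\xi+m_\eta$. Its hypotheses hold because $\Psi$ is continuous, vanishes only at $0$, and is $O(u^2)$ at infinity. By Tonelli's theorem, the right sides of (1.2)–(1.4) have the same three transforms. Both sides of each identity are right-continuous in $t>0$, so they coincide. ∎

## 3. Construction of the eigenfunctions

In Sections 3–5 we assume $t_*<\infty$, except in the proof of the converse in Theorem 2. Fix $T>t_*$.

By the Riemann–Lebesgue lemma, $\Psi(u)\to\infty$ as $u\to\infty$. Hence $u_E=\sup A_E$ is finite and tends to $0$ as $E\to0$. Clearly $0<\pi N(E)\le u_E$. Since $\Psi(u)\ge cu^2$ near $0$,
$$\int_{(0,1)}|\log y|\,N(dy)<\infty.\tag{3.1}$$

Letting $z\downarrow0$ in (F1) gives $\mathcal LU(\xi)=\exp(-\int\log y\,m_\xi(dy))$. This is finite for all $\xi>0$, so $h(x)=O(e^{\varepsilon x})$ for every $\varepsilon>0$. It also tends to $0$ as $\xi\to\infty$. The ladder height subordinator therefore has an unbounded Laplace exponent and is strictly increasing. Consequently $U$ has no atoms, $h$ is continuous, and $h(0)=0$. Also $h(x)>0$ for $x>0$.

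Define a measure $\alpha_E$ on $(0,\infty)$ and a function $b_E$ by
$$\alpha_E(dx)=\int_0^T\frac{e^{sE}-1}{s}\,\mathbb P(X_s\in dx)\,ds,\qquad b_E(y)=-\log\Big|1-\frac Ey\Big|-\int_0^T\frac{e^{sE}-1}{s}e^{-sy}ds.$$
The mass of $\alpha_E$ is at most $TEe^{TE}$. Put
$$\beta(E)=\int|b_E(y)|\,N(dy).$$
When $\beta(E)<\infty$, set, for $x\ge0$,
$$B_E(x)=\frac1\pi\int_0^\infty b_E(\Psi(u))\cos(ux)\,du,\qquad k_E(x)=\int_{A_E}\cos(ux)\,du.$$
These functions are continuous, with $|B_E|\le\beta(E)$ and $|k_E|\le\pi N(E)$.

We identify a function $g$ with the measure $g(x)dx$. Let $\exp^*,\sin^*,\cos^*$ denote the usual power series with convolution on $[0,\infty)$ as the product and $\delta_0$ as the unit. Define
$$\nu_E=\exp^*(\alpha_E+B_E),\qquad \varphi_E=\frac{U*\nu_E*\sin^*k_E}{\pi N(E)},\qquad \chi_E(x)=(U*\nu_E*\cos^*k_E)([0,x]).\tag{3.2}$$
Finally, put
$$M_E(x)=\exp\Big(\alpha_E((0,x])+2\sqrt{x\beta(E)}+4\sqrt{xu_E}\Big).$$

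**Lemma 2.** (i) For $L\ge1$ and $0<E\le L$,
$$\beta(E)\le C_LE+\int_{(0,L+1)}\big|\log|1-E/y|\big|\,N(dy).\tag{3.3}$$
Moreover, $\int_0^Le^{\delta\beta(E)}dE<\infty$ for some $\delta=\delta(L)>0$. In particular, $\beta<\infty$ almost everywhere, and $\int_0^LM_E(x)^2dE<\infty$ for every $x$.

(ii) Suppose $\beta(E)<\infty$. Then $\varphi_E$, $\chi_E$ and $K_E$ are continuous and grow more slowly than any exponential. Formula (1.5) holds, and the double Laplace transform of $K_E$ is $\sigma_E$. For $0<x,y\le a$, each of
$$\frac{\varphi_E(x)}{h(x)},\qquad\frac{K_E(x,y)}{N(E)h(x)h(y)},\qquad\frac{\chi_E(x)}{h(x)}\tag{3.4}$$
differs from $1$ by at most $2(M_E(a)^2-1)$.

*Proof.* (i) For $y\ge L+1$, Frullani's formula gives
$$0\le b_E(y)=\int_T^\infty\frac{e^{sE}-1}se^{-sy}ds\le Ee^{TL}e^{-Ty}.$$
Also $\int e^{-Ty}N(dy)=p_T(0)$. For $y<L+1$, the integral in the definition of $b_E$ is at most $TEe^{TL}$. This proves (3.3).

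By (3.1) and (3.3),
$$\beta(E)\le C'_L+\int_{(0,L+1)}\log^+\frac1{|y-E|}\,N(dy).$$
Take $\delta=1/(2N(L+1))$. Jensen's inequality bounds $e^{\delta\beta(E)}$ by a constant times an average over $y$ of $1+|y-E|^{-1/2}$. This is integrable on $(0,L)$. The last assertion follows from $4\sqrt{x\beta}\le\delta\beta+4x/\delta$.

(ii) If $|g|\le c$, then $|g^{*j}(x)|\le c^jx^{j-1}/(j-1)!$. Also $\sum_{j\ge0}v^j/(j!)^2\le e^{2\sqrt v}$ for $v\ge0$. Write $\|\cdot\|_a$ for total variation on $[0,a]$, which is submultiplicative under convolution. We obtain
$$\|\nu_E-\delta_0\|_a\le e^{\alpha_E((0,a])+2\sqrt{a\beta(E)}}-1,\qquad \|\cos^*k_E-\delta_0\|_a\le e^{2\sqrt{au_E}}-1.$$
On $[0,a]$ we have $|k_E/(\pi N(E))-1|\le\min(2,au_E)\le2\sqrt{au_E}$. Hence, on that interval,
$$\Big|\frac{\sin^*k_E}{\pi N(E)}-1\Big|\le2\sqrt{au_E}+\sum_{j\ge1}\frac{(au_E)^{2j}}{((2j)!)^2}\le e^{4\sqrt{au_E}}-1.$$
With $M=M_E(a)$, it follows that, for $x\le a$,
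$$|\varphi_E(x)-h(x)|\le(M-1)h(x),\qquad\|d\chi_E-U\|_x\le(M-1)h(x).\tag{3.5}$$

Put $h=0$ on $(-\infty,0)$. Split the rectangle $[0,x]\times[0,y]$ along the line of slope one through $(x,y)$. This line is $U\otimes U$-null, so
$$h(x)h(y)=\int_0^yh(x-y+v)\,U(dv)+\int_0^xh(y-x+v)\,U(dv).$$
By (3.5), each of these integrals differs from the corresponding integral in the definition of $K_E$ by at most $(M^2-1)h(x)h(y)$. This proves the bounds for (3.4), and the growth assertion follows.

The function $\sin^*k_E$ is continuous on $[0,\infty)$, and the measures $U*\nu_E$ and $d\chi_E$ have no atoms. Hence $\varphi_E$, $\chi_E$ and $K_E$ are continuous, and $\varphi_E(0)=\chi_E(0)=0$.

The estimates above also bound the series with every term replaced by its absolute value. We may therefore take Laplace transforms termwise. The transform of $\cos(ux)$ is $\xi/(\xi^2+u^2)$, and by symmetry
$$\mathbb E[e^{-\xi X_s};X_s>0]=\tfrac12\mathbb Ee^{-\xi|X_s|}=\int e^{-sy}m_\xi(dy).$$
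Thus $\mathcal Lk_E=\theta_E$ and
$$\mathcal L(\alpha_E+B_E)(\xi)=-\int\log|1-E/y|\,m_\xi(dy).$$
It follows that $\mathcal L(U*\nu_E)=R_E$, which gives (1.5). By Fubini's theorem, the double transform of $K_E$ is
$$\frac{N(E)}{\xi+\eta}\Big(\mathcal L\varphi_E(\xi)\,\eta\mathcal L\chi_E(\eta)+\mathcal L\varphi_E(\eta)\,\xi\mathcal L\chi_E(\xi)\Big)=\sigma_E(\xi,\eta).\qquad∎$$

## 4. Proof of Theorem 2

By (F1) and (F2), the law of $\overline X_{\mathbf e_z}$ is $\sqrt z\int_0^\infty e^{-zt}q_t\,dt$, which is dominated by $\sqrt z\,U$. Take $z=1/s$ and use $\mathbb P(\mathbf e_z\le s)>1/2$. This gives
$$Q_s1(x)\le\mathbb P(\overline X_s\le x)\le2h(x)/\sqrt s.\tag{4.1}$$

Let $J(E)=\int_{(0,\infty)\setminus A_E}u^{-2}du$. This is finite and nonincreasing in $E>0$.

**Lemma 3.** For almost every $E$ and all $x,y>0$,
$$N(E)\varphi_E(x)^2\le K_E(x,x),\qquad\chi_E(x)^2\le\pi J(E)K_E(x,x),\qquad K_E(x,y)^2\le K_E(x,x)K_E(y,y).\tag{4.2}$$
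If $p_t(0)<\infty$ and $s>0$, then
$$\int_0^\infty e^{-tE}K_E(x,x)\,dE\le p_t(0),\qquad\int_0^\infty e^{-(t+2s)E}K_E(x,x)\,dE\le\frac{4p_t(0)}s\,h(x)^2.\tag{4.3}$$

*Proof.* **Positivity.** Let $\mathcal D$ be the real span of the $f_\xi$ with rational $\xi>0$. For $f,g\in\mathcal D$, put
$$\sigma_E[f,g]=\iint f(x)g(y)K_E(x,y)\,dx\,dy.$$
By (1.4), $\langle f,Q_tf\rangle=\int e^{-tE}\sigma_E[f,f]\,dE$ for all $t>0$. By the spectral theorem, the left side is the Laplace transform of a positive measure. Hence $\sigma_E[f,f]\ge0$ almost everywhere.

Apply this to the countably many $f$ with rational coefficients. Outside a single null set of $E$, the form $\sigma_E$ is then positive semidefinite on $\mathcal D$. Fix such an $E$, with $\beta(E)<\infty$.

**Two limits.** Let $f=\sum_i c_if_{\eta_i}\in\mathcal D$. Apply the Cauchy–Schwarz inequality to $f$ and $f_\xi$, and divide by $R_E(\xi)^2$:
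$$\Big(\sum_ic_iR_E(\eta_i)\frac{\sin(\theta_E(\xi)+\theta_E(\eta_i))}{\pi(\xi+\eta_i)}\Big)^2\le\sigma_E[f,f]\,\frac{\sin2\theta_E(\xi)}{2\pi\xi}.$$
As $\xi\to\infty$, we have $\xi\theta_E(\xi)\to\pi N(E)$. As $\xi\to0$, we have $(\pi/2-\theta_E(\xi))/\xi\to J(E)$. Take these two limits, multiplying by $\xi^2$ in the first. By (1.5),
$$N(E)\Big(\int f\varphi_E\Big)^2\le\sigma_E[f,f],\qquad\Big(\int f\chi_E\Big)^2\le\pi J(E)\,\sigma_E[f,f].\tag{4.4}$$

**Localisation.** Fix $x>0$. Choose integers $a_j,b_j\ge2$ with $a_j+b_j\to\infty$ and $a_j/(a_j+b_j)\to e^{-x}$. Let $g_j\in\mathcal D$ be the probability density proportional to $e^{-a_jv}(1-e^{-v})^{b_j-1}$. It is the density of minus the logarithm of a beta variable.

Then $g_j\to\delta_x$ weakly, and $\int e^vg_j(v)\,dv=(a_j+b_j-1)/(a_j-1)$ is bounded. Hence $\int g_jF\to F(x)$ for every continuous $F=O(e^{v/2})$. The same holds in two variables. Using these densities in (4.4), and in the Cauchy–Schwarz inequality for $\sigma_E$, proves (4.2).

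For $g\ge0$, we have $\langle g,Q_tg\rangle\le p_t(0)\|g\|_1^2$. Take $g=g_j$, and then $g=Q_sg_j$. By symmetry and (4.1),
$$\langle g_j,Q_tg_j\rangle\le p_t(0),\qquad\langle g_j,Q_{t+2s}g_j\rangle\le\frac{4p_t(0)}s\Big(\int g_jh\Big)^2.$$
Since $0\le\sigma_E[g_j,g_j]\to K_E(x,x)$, Fatou's lemma gives (4.3). ∎

*Proof of Theorem 2.* **(a)** The measure $e^{-tE}N(E)dE$ has mass $p_t(0)/t$. By Lemma 3, the integral of $\varphi_E(x)^2$ against it is at most $p_t(0)$. Therefore
$$\int_0^\infty e^{-tE}|\varphi_E(x)|N(E)\,dE\le p_t(0)/\sqrt t.\tag{4.5}$$
The uniform $L^2$ bound gives uniform integrability. By Vitali's theorem, the integral in (a) is continuous in $x$. By (4.5), Fubini's theorem, (1.5) and (1.2), its Laplace transform is $\mathcal Lq_t$. This proves (a).

**(b)** Lemma 3 gives $\int_1^\infty e^{-tE}\chi_E(x)^2dE\le\pi J(1)p_t(0)$. As in (a), the part $E\ge1$ of the integral in (b) is continuous in $x$, and the corresponding absolute integral is bounded.

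For $E<1$ and any $\delta>0$, Lemma 2 gives
$$|\chi_E(x)|\le C_\delta e^{C_\delta x}e^{\delta\beta(E)}.$$
For small $\delta$, the function $E^{-1/2}e^{\delta\beta(E)}$ is integrable on $(0,1)$, by Lemma 2(i) and Hölder's inequality. So the whole integral is continuous in $x$, and Fubini's theorem applies to its Laplace transform for large $\xi$. By (1.3), this transform is $\xi^{-1}\mathbb Ee^{-\xi\overline X_t}$. Uniqueness of Laplace transforms and right-continuity in $x$ give (b).

**(c)** Lemma 3 gives $\int e^{-tE}|K_E(x,y)|\,dE\le p_t(0)$. By (1.4), the measures $q_t(x,y)\,dx\,dy$ and $dx\,Q_t(x,dy)$ have the same double Laplace transform, so they are equal.

If $t>t'>t_*$, the integral over $E>L$ is at most $e^{-(t-t')L}p_{t'}(0)$ in absolute value. The integral over $(0,L)$ is continuous by Lemma 2 and dominated convergence. Hence the kernel is continuous.

**(d)** First, $\overline X_s$ has no atom at any $x>0$. Indeed, $X_s$ has no atoms. On the event $\{\overline X_s=x>X_s\}$, the supremum stays at $x$ for a positive time. If this event had positive probability, $\overline X_{\mathbf e_1}$ would have an atom at $x$, and so would $U$.

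For $t>t_*$, the function $Q_sq_t$ is therefore continuous on $(0,\infty)$. By (F3), it equals $q_{t+s}$ almost everywhere, and hence everywhere. By (4.5) and Fubini's theorem,
$$\int_0^\infty e^{-tE}\big(Q_s\varphi_E(x)-e^{-sE}\varphi_E(x)\big)N(E)\,dE=0,\qquad t>t_*.$$
Uniqueness of Laplace transforms gives (d).

**The converse.** Here we use only Theorem 1 and (F1)–(F3). Suppose $q_t$ has a bounded density, and fix $s>0$. We have $(1-e^{-s})Q_s1(x)\le\mathbb P(\overline X_{\mathbf e_1}\le x)$. Thus, for all $\xi>0$,
$$\mathcal Lq_{t+s}(\xi)=\langle q_t,Q_sf_\xi\rangle\le\|q_t\|_\infty\langle Q_s1,f_\xi\rangle\le\frac{C}{\xi\kappa(1,\xi)}.$$
Since $|y-E|\le(1+E)(1+y)$, we have $R_E(\xi)\ge(1+E)^{-1/2}/\kappa(1,\xi)$. Together with $\sin\theta\ge2\theta/\pi$ and (1.2), this yields
$$\int_0^\infty e^{-(t+s)E}(1+E)^{-1/2}\,\xi\theta_E(\xi)\,dE\le C'.$$
Now $\xi\theta_E(\xi)\uparrow\pi N(E)$ as $\xi\to\infty$. By monotone convergence and (1.1), $p_{t+2s}(0)<\infty$. Since $s$ is arbitrary, $t\ge t_*$. ∎

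## 5. Proof of Theorem 3

Without regularity of $\Psi$, we have no pointwise control of $\beta(E)$ as $E\to0$. We instead control it on average, over intervals of length $1/t$. This needs two lemmas. The first uses Wiener's classical argument for nonnegative positive definite functions.

**Lemma 4.** There are $c\in(0,1]$ and $s_0\ge\max(1,T)$ such that $p_s(x)\ge p_s(0)/2$ whenever $s\ge s_0$ and $|x|\le c\sqrt s$.

*Proof.* Write $\Psi=\Psi_1+\Psi_2$, where $\Psi_2$ is the exponent of the jumps of absolute size greater than $1$. Since $X$ is not compound Poisson, $c_1u^2\le\Psi_1(u)\le c_2u^2$ for $|u|\le1$, with $c_1>0$.

Let $s\ge\max(1,T)$ and $\Lambda(u)=(1-\sqrt s|u|)^+$. The Fourier transform of $\Lambda$ is nonnegative, and $e^{-s\Psi_2}$ is a characteristic function. Hence $\int\Lambda(u-v)e^{-s\Psi_2(u)}du$ is largest at $v=0$. For every interval $I$ of length $s^{-1/2}$, it follows that
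$$\int_Ie^{-s\Psi_2}du\le2\int_{|u|\le s^{-1/2}}e^{-s\Psi_2}du\le4\pi e^{c_2}p_s(0).$$
Summing over such intervals gives
$$\int_{|u|\le1}u^2e^{-s\Psi}du\le Cp_s(0)\sum_{j\ge0}\frac{(j+1)^2}se^{-c_1j^2}\le\frac{C'p_s(0)}s.$$

Let $d=\inf_{|u|>1}\Psi(u)>0$. The integral of $e^{-s\Psi}$ over $|u|>1$ is at most $2\pi p_T(0)e^{-(s-T)d}$. This is $o(p_s(0))$, because $p_s(0)\ge e^{-sd/2}N(d/2)$. Fourier inversion now gives
$$p_s(0)-p_s(x)\le\big(Cx^2/s+o(1)\big)p_s(0)\qquad(s\to\infty),$$
uniformly in $x$. The lemma follows. ∎

Put $\ell(t)=-\log p_t(0)$. By dominated convergence, $\ell(t)\to\infty$. Also $\ell(t)=o(t)$, since $p_t(0)\ge e^{-t\varepsilon}N(\varepsilon)$ for every $\varepsilon>0$. For large $t$, define $E_t>0$ by
$$e^{-(t-t_1)E_t}=t^{-n-2}p_t(0).\tag{5.1}$$
Then $E_t\to0$.

**Lemma 5.** There is a constant $C$ such that, for all large $t$,
$$N(E_t+r)\le C\sqrt r\qquad\text{whenever }t^{-1/2}\le r\le2.$$

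*Proof.* Let $s_0\le s\le\sqrt t$ and $k=\lceil t/s\rceil$. In the Chapman–Kolmogorov formula for $p_{ks}(0)$, restrict all intermediate points to $[0,c\sqrt s]$. Lemma 4 gives
$$p_t(0)\ge p_{ks}(0)\ge(c\sqrt s)^{k-1}(p_s(0)/2)^k.$$
Thus $a_s=c\sqrt s\,p_s(0)/2$ satisfies $a_s^k\le te^{-\ell(t)}$. Since $t/s\le k\le(t+s)/s$,
$$\log a_s+sE_t\le\frac{s\log t}t+\frac{(n+2)s\log t}{t-t_1}+\frac{s(s+t_1)\,\ell(t)}{(t-t_1)(t+s)}.$$
The right side tends to $0$, uniformly in $s\le\sqrt t$. Hence
$$N(E_t+1/s)\le e^{1+sE_t}p_s(0)\le Cs^{-1/2}.$$
This proves the claim for $r\le1/s_0$. For $1/s_0\le r\le2$, use $N(E_t+r)\le N(3)$. ∎

*Proof of Theorem 3.* **Step 1: reduction.** For (1.6) and (1.7), put $w(E)=E^nN(E)$. For (1.8), assume for now that $n\ge1$ and put $w(E)=E^{n-1/2}/\pi$. In each case $w$ is nondecreasing. Let $\omega(E)$ be the corresponding ratio in (3.4), and put
$$D(E)=|\omega(E)-1|,\qquad W(t)=\int_0^\infty e^{-tE}w(E)\,dE.$$

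The expansions in Theorem 2 converge absolutely for all $t>t_*$, so they may be differentiated under the integral sign. The ratio in Theorem 3 is then $W(t)^{-1}\int e^{-tE}w\omega\,dE$. It suffices to prove
$$\frac1{W(t)}\int_0^\infty e^{-tE}w(E)D(E)\,dE\longrightarrow0.\tag{5.2}$$

For large $t$,
$$W(t)\ge t^{-n-1}p_t(0).\tag{5.3}$$
For $w=E^nN$, this follows from Leibniz's rule for $p_t(0)/t$, because $p_t(0)$ is completely monotone in $t>t_*$. In the other case, $W(t)=\pi^{-1}\Gamma(n+\frac12)t^{-n-1/2}$.

For every $t'>t_*$, Lemma 3 and the Cauchy–Schwarz inequality give
$$\sup_{x,y>0}\int_1^\infty e^{-t'E}wD\,dE<\infty.\tag{5.4}$$
Here we use the second bound in (4.3), and absorb powers of $E$ by decreasing $t'$ slightly. Lemma 2 controls the range $E<1$, so
$$\sup_{0<x,y\le x_0}\int_0^\infty e^{-t_1E}wD\,dE<\infty.$$
By (5.1) and (5.3), the range $E>E_t$ therefore contributes $O(1/t)$ to (5.2), uniformly in $x,y\le x_0$.

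**Step 2: a bound for $\beta$ on $(0,E_t]$.** Put $y_t=E_t+t^{-1/2}$ and
$$V_t(E)=\int_{(0,y_t)}\log^+\frac1{|y-E|}\,N(dy).$$
Take $t$ large enough that $y_t<1$. For $E\le E_t$, inequality (3.3) gives
$$\beta(E)\le V_t(E)+CE_t+\int_{(0,y_t)}|\log y|\,N(dy)+\int_{[y_t,2)}\log\frac y{y-E_t}\,N(dy).$$
The second and third terms tend to $0$, the third by (3.1). For the last term, write
$$\log\frac y{y-E_t}=\int_{y-E_t}^\infty\frac{E_t\,dr}{r(r+E_t)}.$$
By Lemma 5, the $N(dy)$-measure of $\{y\in[y_t,2):y<E_t+r\}$ is at most $C\sqrt r$ for every $r>0$. The last term is therefore at most
$$C\int_0^\infty\frac{E_t\,dr}{\sqrt r\,(r+E_t)}=C\pi\sqrt{E_t}.$$
Thus $\beta(E)\le V_t(E)+o(1)$, uniformly in $E\le E_t$.

Both $u_E$ and the mass of $\alpha_E$ tend to $0$ as $E\to0$. Fix $\varepsilon>0$ and use $4\sqrt{x_0\beta}\le\varepsilon+4x_0\beta/\varepsilon$. By Lemma 2, for large $t$, all $E\le E_t$ and all $x,y\le x_0$,
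$$D(E)\le2\Delta_t(E),\qquad\text{where }\ \Delta_t(E)=\exp\Big(2\varepsilon+\frac{4x_0}\varepsilon V_t(E)\Big)-1\ge0.$$

**Step 3: averaging.** Let $I$ be any interval of length $1/t$. Jensen's inequality gives
$$t\int_I\exp\Big(\frac{V_t(E)}{2N(y_t)}\Big)dE\le t\sup_y\int_I\big(1+|y-E|^{-1/2}\big)dE\le4\sqrt t.$$
Put $\gamma_t=8x_0N(y_t)/\varepsilon$. By Lemma 5, $\gamma_t=O(t^{-1/4})$. For large $t$, the function $v\mapsto v^{\gamma_t}$ is concave, and so
$$t\int_I\Delta_t\,dE\le e^{2\varepsilon}(4\sqrt t)^{\gamma_t}-1\le e^{3\varepsilon}-1.$$

Apply this to $I_j=[j/t,(j+1)/t)$. Since $w$ is nondecreasing,
$$\int_{I_j}e^{-tE}w\Delta_t\,dE\le(e^{3\varepsilon}-1)\frac{e^{-j}}t\,w\Big(\frac{j+1}t\Big)\le e^2(e^{3\varepsilon}-1)\int_{I_{j+1}}e^{-tE}w\,dE.$$
Sum over $j\ge0$. The range $E\le E_t$ contributes at most $2e^2(e^{3\varepsilon}-1)$ to (5.2). Since $\varepsilon$ is arbitrary, (5.2) holds as $t\to\infty$, uniformly in $x,y\le x_0$.

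**Step 4: the limit $x,y\to0$.** By Step 3, it suffices to treat $t$ in a bounded interval $[t_1,t_2]$. There, the expression in (5.2) is at most
$$W(t_2)^{-1}\int_0^\infty e^{-t_1E}wD\,dE.$$
By (5.4) with $t'\in(t_*,t_1)$, the part $E>L$ is uniformly small for large $L$. For almost every $E$, we have $M_E(a)\downarrow1$ as $a\downarrow0$. So the part $E\le L$ tends to $0$, by Lemma 2 and dominated convergence.

Finally, (1.8) for $n=0$ follows by integrating the case $n=1$ over $(t,\infty)$. The boundary term at infinity vanishes by (4.1). ∎

## 6. Recovering the results of Chaumont and Małecki

**Theorem 1 of [1].** Suppose $\Psi$ is strictly increasing on $(0,\infty)$, and let $E=\Psi(\lambda)$. Then $N(E)=\lambda/\pi$ and $\tan\theta_E(\xi)=\lambda/\xi$. Comparing Laplace transforms gives $\chi_E=\varphi_E$ and $K_E(x,y)=N(E)\varphi_E(x)\varphi_E(y)$. The Poisson formula gives
$$\frac1\pi\int_0^\infty\frac{\xi\log|\lambda^2-u^2|}{\xi^2+u^2}\,du=\frac12\log(\lambda^2+\xi^2),$$
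and hence
$$R_E(\xi)\sin\theta_E(\xi)=\frac\lambda{\lambda^2+\xi^2}\exp\Big(\frac1\pi\int_0^\infty\frac{\xi}{\xi^2+u^2}\log\frac{\lambda^2-u^2}{\Psi(\lambda)-\Psi(u)}\,du\Big).$$
For absolutely continuous $\Psi$, substituting $dE=\Psi'(\lambda)d\lambda$ in (1.2) gives [1, Theorem 1].

**Theorem 2 of [1].** Under (CM), the last display shows that $\varphi_E=F_\lambda/(\lambda\sqrt{\psi'(\lambda^2)})$, where $F_\lambda$ is Kwaśnicki's eigenfunction. Theorem 2(a) then becomes the formula of [1, Theorem 2].

It remains to compare the hypotheses. With $g(\lambda)=\lambda^2\psi'(\lambda^2)$, the hypothesis in [1] is
$$\int_1^\infty\sqrt{g(\lambda)}\,e^{-t\Psi(\lambda)}d\lambda<\infty.$$
Concavity of $\psi$ gives $g(2\lambda)\le4g(\lambda)$ and $\Psi(2\lambda)-\Psi(\lambda)\ge\frac34g(2\lambda)$. Hence
$$g(2\lambda)e^{-t\Psi(2\lambda)}\le C_t\sqrt{g(\lambda)}\,e^{-t\Psi(\lambda)}.$$
By (1.1), $p_t(0)=\frac{2t}\pi\int_0^\infty ge^{-t\Psi}d\lambda<\infty$. So that hypothesis implies ours at the same time $t$.

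**Theorem 4 of [1].** Suppose in addition that $\psi$ is regularly varying at $0$ with index $\alpha_0>0$. Since $N(E)=\pi^{-1}\sqrt{\psi^{-1}(E)}$, Karamata's theorem turns (1.6) into
$$(-1)^n\partial_t^nq_t(x)\sim\frac1\pi\,\Gamma\Big(n+1+\frac1{2\alpha_0}\Big)\frac{\sqrt{\psi^{-1}(1/t)}}{t^{n+1}}\,h(x),\qquad t\to\infty.$$
If $\psi$ is regularly varying at infinity with index $\alpha_\infty$, then $h(x)\sqrt{\psi(x^{-2})}\to1/\Gamma(1+\alpha_\infty)$ as $x\to0$. Then (1.6) gives the small-$x$ limit of [1]. The arXiv statement of [1, Theorem 4] has two misprints: it has $-1$ in place of $+1$ in the Gamma function, and it omits the factor $\sqrt{\psi(x^{-2})}$.
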